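\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Nonlocal dispersal predator-prey systems in shifting habitats]{Spreading speeds for nonlocal dispersal predator-prey systems in shifting habitats: An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao, Li, Ruan and Xu determined the spreading speeds of the prey in a nonlocal dispersal predator-prey system with a shifting habitat, using viscosity solutions of Hamilton-Jacobi equations. We give a short, self-contained proof that uses only the maximum principle. All of their parameter regimes, in both directions and for all decay rates of the initial data, are instances of one formula. The upper bound comes from an exponential barrier whose exponent varies slowly. The lower bound comes from moving a compactly supported subsolution along at most three line segments. The same estimates give their bounds for the predators and their propagating terrace for the prey.
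\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A common way to model climate change in population dynamics is to let the growth rate depend on a moving variable $x-c_et$; see Potapov and Lewis \cite{PL} and Berestycki et al.\ \cite{BDNZ}, and Li, Wang and Zhao \cite{LWZ} for nonlocal dispersal. If both ends of the habitat are favorable, a front can be influenced by a habitat edge far ahead of it. For the diffusive Fisher-KPP equation, Lam and Yu \cite{LY} computed the resulting speeds by the Hamilton-Jacobi method, which is surveyed in \cite{LWY}. Predator-prey systems whose habitat has a hostile end were studied by Choi, Giletti and Guo \cite{CGG}.

We consider the system
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&u_t=d_1(J_1*u-u)+r_1u\,[\alpha(x-c_et)-u-av],&&x\in\R,\ t>0,\\
&v_t=d_2(J_2*v-v)+r_2v\,(-1+bu-v),&&x\in\R,\ t>0,\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
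\end{aligned}\right.
\end{equation}
for a prey $u$ and a predator $v$, where $d_i,r_i,a,b>0$ and $c_e\in\R$. Following Tao, Li, Ruan and Xu \cite{TLRX}, we use these hypotheses.
\begin{itemize}
\item[\bf(J)] Each $J_i$ is a continuous, even probability density with compact support.
\item[\bf(A)] $\alpha$ is continuous and nonincreasing, and $\alpha_\pm=\alpha(\pm\infty)$ satisfy $0<\alpha_+<\alpha_-<\infty$.
\item[\bf(H1)] $\V_+>0$, where $\V_\pm=b\alpha_\pm-1$.
\item[\bf(H2)] $\alpha_+>a\V_-$.
\item[\bf(I)] $u_0,v_0$ are uniformly continuous, $0\le u_0\le\alpha_-$, $0\le v_0\le\V_-$ and $u_0\not\equiv0$. The limits of $-|x|^{-1}\ln u_0(x)$ as $x\to+\infty$ and $x\to-\infty$ exist in $(0,\infty]$; they are denoted by $\lambda_1^r$ and $\lambda_1^l$. The same holds for $v_0$, with limits $\lambda_2^r$ and $\lambda_2^l$.
\end{itemize}
Here $\ln0=-\infty$, so (I) contains both classes (I$^\lambda$) and (I$^\infty$) of \cite{TLRX}. As usual, \eqref{eq:sys} is an ordinary differential equation in the space of bounded uniformly continuous functions, and its solution is global with $0\le u\le\alpha_-$ and $0\le v\le\V_-$.

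Put $R_{1,\pm}=r_1\alpha_\pm$ and $R_{2,\pm}=r_2\V_\pm$, and define
\begin{gather*}
H_i(\mu)=d_i\Big(\int_\R J_i(y)e^{\mu y}\,dy-1\Big),\qquad H_{i,\pm}=H_i+R_{i,\pm},\\
L_{i,\pm}(q)=\sup_{\mu\in\R}\{q\mu-H_{i,\pm}(\mu)\},\qquad c_{i,\pm}(\mu)=H_{i,\pm}(\mu)/\mu .
\end{gather*}
Let $c^*_{i,\pm}=c_{i,\pm}(\mu^*_{i,\pm})$ be the minimum of $c_{i,\pm}$ on $(0,\infty)$. Writing $\wedge$ and $\vee$ for minimum and maximum, set
\[
s^r_{i,\pm}=c_{i,\pm}(\lambda_i^r\wedge\mu^*_{i,\pm}),\qquad s^l_{i,\pm}=c_{i,\pm}(\lambda_i^l\wedge\mu^*_{i,\pm}).
\]
The main result of \cite{TLRX} gives the two spreading speeds of the prey when it is the faster species, in the sense that
\begin{itemize}
\item[\bf(FU)] $s^r_{2,-}<s^r_{1,+}$ and $s^l_{2,-}<s^l_{1,+}$.
\end{itemize}
To our knowledge, theirs is the only existing proof. Our purpose is to give a simpler one.

\subsection{Analytical framework}
Each component of \eqref{eq:sys} solves a scalar KPP equation whose growth rate contains the other component. After a reflection if necessary, we may look to the right. There is then an edge $x=ct$, with growth rate $A$ ahead of it and $B$ behind it, and we do not need to know which of $A$ and $B$ is larger.

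The solution decays along the edge like $e^{-\sigma t}$, and behind the edge like $e^{-px}$, where $p$ is chosen to match $\sigma$. This suggests a single formula \eqref{eq:omega} for the speed. For the upper bound, we join the spatial decay rates on the two sides by a slowly varying exponent. For the lower bound, we follow a small bump of population from the initial line to the edge, and from the edge to the front. Then we let it grow in place. The first two segments stay ahead of the predators.

\subsection{Advances and earlier methods}
The proof in \cite{TLRX} passes to half-relaxed limits of the rescaled logarithm of $u$. It then applies a comparison principle for discontinuous Hamilton-Jacobi equations, quoted from a companion paper, to more than a dozen piecewise profiles that are constructed case by case. It also relies on the homogeneous spreading theory and on forced waves. None of these tools is used here, and the parameter regions enter only through a computation with convex functions (Lemma~\ref{lem:explicit}). In particular, sub- and supersolutions do handle the regimes in which \cite{TLRX} suggests that they fail. We do not reprove the large deviation profile of \cite[Remark 1.1]{TLRX}, which our argument does not need.

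Several ingredients are classical. The truncated exponential-trigonometric subsolution goes back to Diekmann \cite{Di}; see also Weinberger \cite{We}. Jin and Zhou \cite{JZ} recently used it for nonlocal equations with time-dependent kernels, and the complex form in which we write it also appears in \cite{Hu}. Bounding a solution from below along a path is the idea behind the variational formulas of Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. A slowly varying exponent is the usual WKB ansatz.

For \emph{local} diffusion, direct proofs of such speed formulas are known; see \cite{HS,GL,GGM} and, most recently, Jin and Wang \cite{JW}. The subsolution in \cite{JW} is glued together from several pieces, one of which is a decaying bump that travels with the edge. Jin \cite{Jin} gave a short reduction of a diffusive predator-prey system to the known scalar results. Our argument differs from these in that it glues no subsolutions and treats all regimes together.

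\subsection{Main theorems}
For $i=1,2$, let
\[
k_i(\lambda)=\frac{H_{i,-}(\mu^*_{i,-})-H_{i,+}(\lambda)}{\mu^*_{i,-}-\lambda}\quad(\lambda<\mu^*_{i,-}),\qquad
g_i(\mu)=\frac{H_{i,-}(\mu)-H_{i,+}(\mu^*_{i,+})}{\mu-\mu^*_{i,+}}\quad(\mu>\mu^*_{i,+}).
\]
Put $k_i(\lambda)=\infty$ for $\lambda\ge\mu^*_{i,-}$ and $H_i'(\infty)=\infty$. Let $\hat g_i(\lambda)=\min\{g_i(\mu):\mu^*_{i,+}<\mu\le\lambda\}$, with $\min\emptyset=\infty$, and let $\bar c_i=\hat g_i(\infty)$. Denote by $p_i^*$, $\bar p_i$ and $\underline p_i$ the smallest roots of
\begin{gather*}
c_ep-H_{i,-}(p)=c_e\lambda_i^r-H_{i,+}(\lambda_i^r),\qquad -c_ep-H_{i,+}(p)=L_{i,-}(c_e),\\
-c_ep-H_{i,+}(p)=-c_e\lambda_i^l-H_{i,-}(\lambda_i^l),
\end{gather*}
respectively. The proof of Lemma~\ref{lem:explicit} shows that they exist wherever they are used. Define
\begin{align}
\omega_i^r&=\begin{cases}
s^r_{i,+}&\text{if }c_e\le s^r_{i,+},\\
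c_e&\text{if }s^r_{i,+}<c_e\le c^*_{i,-},\\
c^*_{i,-}&\text{if }s^r_{i,+}\vee c^*_{i,-}<c_e\le k_i(\lambda_i^r),\\
c_{i,-}(p_i^*)&\text{if }c_e>s^r_{i,+}\vee c^*_{i,-}\vee k_i(\lambda_i^r),
\end{cases}\label{eq:right}\\[4pt]
\omega_i^l&=\begin{cases}
s^l_{i,-}&\text{if }-c_e\le s^l_{i,-},\\
c_{i,+}(\bar p_i)&\text{if }s^l_{i,-}<-c_e<\hat g_i(\lambda_i^l)\text{ and }-c_e\le H_i'(\lambda_i^l),\\
c_{i,+}(\underline p_i)&\text{if }s^l_{i,-}<-c_e<\hat g_i(\lambda_i^l)\text{ and }-c_e>H_i'(\lambda_i^l),\\
c^*_{i,+}&\text{if }-c_e\ge\hat g_i(\lambda_i^l).
\end{cases}\label{eq:left}
\end{align}
We shall see that $s^r_{i,+}\le\omega_i^r\le s^r_{i,-}$ and $s^l_{i,+}\le\omega_i^l\le s^l_{i,-}$. Hence (FU) implies the following condition, which is all that we need:
\begin{itemize}
\item[\bf(FU$'$)] $\omega_2^r<\omega_1^r$ and $\omega_2^l<\omega_1^l$.
\end{itemize}

\begin{theorem}\label{thm:prey}
Assume {\rm(J), (A), (H1), (H2), (I)}, and either {\rm(FU)} or {\rm(FU$'$)}. Then the prey has spreading speeds $c_u^r=\omega_1^r$ and $c_u^l=-\omega_1^l$. That is, for every small $\eta>0$,
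\[
\lim_{t\to\infty}\ \sup_{x/t\notin(c_u^l-\eta,\,c_u^r+\eta)}u(x,t)=0,\qquad
\liminf_{t\to\infty}\ \inf_{x/t\in[c_u^l+\eta,\,c_u^r-\eta]}u(x,t)>0 .
\]
In particular, if $\lambda_1^r=\lambda_1^l=\infty$, then
\[
c_u^r=(c_e\vee c^*_{1,+})\wedge c^*_{1,-},\qquad
c_u^l=\begin{cases}-c^*_{1,-}&\text{if }c_e\ge-c^*_{1,-},\\
-c_{1,+}(\bar p_1)&\text{if }-\bar c_1<c_e<-c^*_{1,-},\\
-c^*_{1,+}&\text{if }c_e\le-\bar c_1.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:terrace}
Under the hypotheses of Theorem~\ref{thm:prey}, let $I$ be a compact interval in $(-\omega_1^l,-\omega_2^l)\cup(\omega_2^r,\omega_1^r)$ with $c_e\notin I$. Put $\alpha_I=\alpha_-$ if $I$ lies to the left of $c_e$, and $\alpha_I=\alpha_+$ otherwise. Then
\[
\lim_{t\to\infty}\ \sup_{x/t\in I}|u(x,t)-\alpha_I|=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:pred}
Assume {\rm(J), (A), (H1)} and {\rm(I)}. For all $s>\omega_2^r$ and $s'>\omega_2^l$ there are $C,\kappa>0$ such that
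\[
v(x,t)\le C\min\{e^{-\kappa(x-st)},\,e^{\kappa(x+s't)}\}\qquad\text{for }x\in\R,\ t\ge0 .
\]
\end{theorem}

\begin{remark}\label{rem:source}
Theorem~\ref{thm:prey} contains Theorems 1.2--1.4 of \cite{TLRX}; Remark~\ref{rem:regions} matches the parameter regions. Theorem~\ref{thm:terrace} contains their Theorem 1.5, and Theorem~\ref{thm:pred} contains their Theorems 1.6--1.7.

We have corrected two misprints. First, the theorems in \cite{TLRX} display $c_{i,-}(\bar p_i)$, whereas the lemmas proving them give $c_{i,+}(\bar p_i)$. The former exceeds $c^*_{i,-}$, which in that region is an upper bound for the speed. Second, their definition of $s_{i,\pm}^{r}$ and $s_{i,\pm}^{l}$ has $\mu^*_{1,\pm}$ in place of $\mu^*_{i,\pm}$.
\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:prelim} introduces the unified speed formula and three comparison lemmas. Section~\ref{sec:scalar} proves the two scalar estimates. Sections~\ref{sec:pred}, \ref{sec:prey} and \ref{sec:terrace} deduce Theorems~\ref{thm:pred}, \ref{thm:prey} and \ref{thm:terrace}, respectively.

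\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and \ref{sec:scalar} we drop the index $i$ and write $\D\phi=d(J*\phi-\phi)$. The function $H$ is entire and even, with $H(0)=0$ and $H''\ge H''(0)>0$ on $\R$. Moreover,
\[
\D e^{-\zeta x}=H(\zeta)e^{-\zeta x}\qquad(\zeta\in\mathbb C).
\]
The Legendre transform $L$ of $H$ is even, increases on $[0,\infty)$ from $L(0)=0$, and satisfies $L(H'(\mu))=\mu H'(\mu)-H(\mu)$. For $R>0$ and $\lambda\in(0,\infty]$, put
\[
H_R=H+R,\qquad c_R(\mu)=H_R(\mu)/\mu,\qquad S_R(\lambda)=\min_{0<\mu\le\lambda}c_R(\mu).
\]
The variables $\mu,\nu$ are always finite. Since $\mu^2c_R'(\mu)=L(H'(\mu))-R$, the function $c_R$ strictly decreases up to a point $\mu_R^*$ and strictly increases afterwards. Its minimum $c_R^*$ satisfies
\begin{equation}\label{eq:cstar}
c_R^*=H'(\mu_R^*),\qquad L(c_R^*)=R,
\end{equation}
and $S_R(\lambda)=c_R(\lambda\wedge\mu_R^*)$.

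\subsection{One formula for the whole parameter area}
Given $c\in\R$, $\lambda\in(0,\infty]$ and $A,B>0$, let
\[
\sigma=\max_{0\le\nu\le\lambda}\{c\nu-H_A(\nu)\}.
\]
Thus $\sigma>0$ exactly when $c>S_A(\lambda)$. In that case, let $p$ be the smallest positive root of $cp-H_B(p)=\sigma$, with $p=\infty$ if there is none. Then $c\mu-H_B(\mu)<\sigma$ for $0\le\mu<p$. Define
\begin{equation}\label{eq:omega}
\omega=\omega(c,\lambda;A,B)=\begin{cases}S_A(\lambda)&\text{if }c\le S_A(\lambda),\\ c\wedge S_B(p)&\text{if }c>S_A(\lambda).\end{cases}
\end{equation}

\begin{lemma}\label{lem:between}
$S_{A\wedge B}(\lambda)\le\omega\le S_{A\vee B}(\lambda)$.
\end{lemma}

\begin{proof}
We may assume $c>S_A(\lambda)$. For $0<\nu\le\lambda$ we have $c_A(\nu)\ge c-\sigma/\nu$, with equality at some $\nu_0$. For $0<\mu\le p$ we have $c_B(\mu)\ge c-\sigma/\mu$, with equality at $p$ if $p<\infty$.

Let $\mu\le p$. If $\mu\le\lambda$, then $c_B(\mu)\ge S_B(\lambda)$. Otherwise $\mu>\nu_0$, and $c_B(\mu)\ge c-\sigma/\nu_0\ge S_A(\lambda)$. This proves the first inequality. Now let $\nu\le\lambda$. If $\nu\le p$, then $S_B(p)\le c_B(\nu)$. Otherwise $S_B(p)\le c-\sigma/p\le c_A(\nu)$. This proves the second.
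\end{proof}

\begin{lemma}\label{lem:explicit}
The numbers \eqref{eq:right} and \eqref{eq:left} are
\[
\omega^r=\omega(c_e,\lambda^r;R_+,R_-),\qquad \omega^l=\omega(-c_e,\lambda^l;R_-,R_+).
\]
\end{lemma}

\begin{proof}
The first lines of \eqref{eq:right} and \eqref{eq:left} are the first line of \eqref{eq:omega}. The second line of \eqref{eq:right} follows from $S_B(p)\ge c_B^*$. Since $c_+^*<c_-(\mu)$, we have $g(\mu)>c_-(\mu)$, and hence $\hat g(\lambda^l)>s^l_-$. So $c>S_A(\lambda)\vee c_B^*$ in all remaining cases. By \eqref{eq:cstar}, the function $f(\mu)=c\mu-H_B(\mu)$ is then strictly increasing on $[0,\mu_B^*]$. Therefore
\begin{equation}\label{eq:test}
\omega=c_B^*\ \text{ if }f(\mu_B^*)\le\sigma,\qquad\quad p<\mu_B^*\ \text{ and }\ \omega=c_B(p)=c-\sigma/p\ \text{ otherwise}.
\end{equation}

\emph{Rightward.} If $\lambda\ge\mu_-^*$, then $\sigma\ge c\mu_-^*-H_+(\mu_-^*)>f(\mu_-^*)$. If $\lambda<\mu_-^*$, then $H'(\lambda)<c$, so $\sigma=c\lambda-H_+(\lambda)$. In this case $p$ solves the equation for $p^*$, and $f(\mu_-^*)\le\sigma$ reads $c\le k(\lambda)$. Now \eqref{eq:test} gives \eqref{eq:right}.

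\emph{Leftward.} Here $\sigma=L_-(c)$ if $c\le H'(\lambda)$, and $\sigma=c\lambda-H_-(\lambda)$ otherwise. So $p$ solves the equation for $\bar p$ or for $\underline p$, respectively. The condition $f(\mu_+^*)\le\sigma$ says that $f(\mu_+^*)\le c\nu-H_-(\nu)$ for some $\nu\le\lambda$. Such a $\nu$ exceeds $\mu_+^*$, because $c\nu-H_-(\nu)<f(\nu)$. For $\nu>\mu_+^*$ the inequality reads $c\ge g(\nu)$. So the condition is $c\ge\hat g(\lambda)$, and \eqref{eq:test} gives \eqref{eq:left}.
\end{proof}

\begin{remark}\label{rem:regions}
We compare our cases with the regions of \cite[Lemmas 2.3--2.4]{TLRX}. Let $\mu_0$ be the smallest positive root of $c_+(\mu)=c_-^*$. For $\lambda<\mu_-^*$,
\[
(\mu_-^*-\lambda)(k(\lambda)-c_-^*)=\lambda(c_-^*-c_+(\lambda)).
\]
So $k(\lambda^r)\le c_-^*\le s_+^r$ if $\lambda^r\le\mu_0$, and $s_+^r<c_-^*<k(\lambda^r)$ if $\lambda^r>\mu_0$. The four lines of \eqref{eq:right} are thus their regions $V_r^a,V_r^b,V_r^c,V_r^d$.

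Next, $(\mu-\mu_+^*)^2g'(\mu)=(\mu-\mu_+^*)(H'(\mu)-g(\mu))$ has derivative $(\mu-\mu_+^*)H''(\mu)>0$, and $g\to\infty$ at both ends of its domain. So $g$ decreases up to a point $\bar\mu$, where $H'(\bar\mu)=g(\bar\mu)=\bar c$, and then increases. Hence $\hat g(\lambda)=g(\lambda\wedge L'(\bar c))$ for $\lambda>\mu_+^*$. Also $L_-(\bar c)=\bar c\mu_+^*-H_+(\mu_+^*)$, so $\bar p=\mu_+^*$ when $c_e=-\bar c$, which is their definition of $\bar c$. The four lines of \eqref{eq:left} are thus $V_l^a,V_l^b,V_l^c,V_l^d$. On the separating curves the adjacent formulas agree.
\end{remark}

\subsection{Comparison lemmas}
Until the end of Section~\ref{sec:scalar}, $u\ge0$ is a bounded continuous solution of
\begin{equation}\label{eq:scalar}
u_t=\D u+u\,(G(x,t)-ru),\qquad u(\cdot,0)=u_0,
\end{equation}
where $r>0$ and $G$ is bounded and continuous. The letter $C$ denotes positive constants that may change from line to line. We write
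\[
m(x,t)=\min_{|y-x|\le1}u(y,t).
\]

\begin{lemma}\label{lem:max}
Let $w$ be continuous and bounded above on $\R\times[0,T]$, with $w(\cdot,0)\le0$. Suppose that on the set $\{w>0\}$ it is $C^1$ in $t$ and satisfies $w_t\le\D w+Cw$. Then $w\le0$.
\end{lemma}

\begin{proof}
Let $N(t)=\sup_x w(x,t)_+$. Where $w>0$, we have $w_t\le(d+C)N(t)$. Integrating from the last time at which $w(x,\cdot)\le0$ gives $N(t)\le(d+C)\int_0^tN$. By Gronwall's inequality, $N=0$.
\end{proof}

\begin{lemma}\label{lem:spread}
For all $\tau,\ell>0$ there is $C$ such that $u(y,t+\tau)\ge m(x,t)/C$ whenever $|y-x|\le\ell$ and $t\ge0$. Moreover, $u(\cdot,1)\ge u_0/C$, and $u>0$ for $t>0$ if $u_0\not\equiv0$.
\end{lemma}

\begin{proof}
For some $C_0$ we have $(e^{C_0t}u)_t\ge dJ*(e^{C_0t}u)$. Integrating $n$ times gives
\[
u(\cdot,t+\tau)\ge e^{-C_0\tau}\frac{(d\tau)^n}{n!}\,J^{*n}*u(\cdot,t)\qquad(n\ge0).
\]
Since $(J*J)(0)=\int J^2>0$, the continuous function $J^{*n}$ is positive on any given compact interval once $n$ is even and large. All three claims follow.
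\end{proof}

The next lemma moves a bump at velocity $q$, at a cost of $L(q)$ in the growth rate.

\begin{lemma}\label{lem:bump}
Let $q\in\R$ and $\delta>0$. There are $\ell\ge2$ and a continuous function $\phi:\R\to[0,1]$, positive exactly on $(-\ell,\ell)$, with the following property. Suppose that $G(x_0+qt+z,t_0+t)\ge R$ for $|z|\le\ell$ and $0\le t\le\tau$. Let $h>0$ solve
\[
h'=h\,(R-L(q)-\delta-rh),
\]
and suppose that $u(x_0+\cdot\,,t_0)\ge h(0)\phi$. Then $u(x_0+q\tau+\cdot\,,t_0+\tau)\ge h(\tau)\phi$. If $q=0$, one can take $\phi(0)=1$.
\end{lemma}

\begin{proof}
Let $H'(\mu_q)=q$. As $\varepsilon\downarrow0$, we have $\varepsilon^{-1}\operatorname{Im}H(\mu+\mathrm i\varepsilon)\to H'(\mu)$, and $H'$ is strictly increasing. By the intermediate value theorem, there are points $\zeta=\mu+\mathrm i\varepsilon$ with $\varepsilon>0$, arbitrarily close to $\mu_q$, at which $H(\zeta)-q\zeta$ is real. For $q=0$ we take $\mu=0$. Choose $\zeta$ so close to $\mu_q$ that $H(\zeta)-q\zeta\ge-L(q)-\delta$, that $\ell=\pi/(2\varepsilon)\ge2$, and that $J$ is supported in $[-2\ell,2\ell]$.

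The function $\varphi(z)=\operatorname{Re}e^{-\zeta z}=e^{-\mu z}\cos\varepsilon z$ satisfies $\D\varphi+q\varphi'=(H(\zeta)-q\zeta)\varphi$. It is nonpositive for $\ell\le|z|\le3\ell$. So setting it to zero outside $(-\ell,\ell)$ can only increase $J*\varphi$ on $(-\ell,\ell)$. Let $\phi$ be this truncation, divided by its maximum. Then
\[
\D\phi+q\phi'\ge-(L(q)+\delta)\phi\qquad\text{on }(-\ell,\ell).
\]

Translate so that $x_0=t_0=0$, and put $\psi=h(t)\phi(x-qt)$. Where $\psi>u$, we have $|x-qt|<\ell$ and $u<h$. At such points
\[
\psi_t\le\D\psi+(R-rh)\psi,\qquad u_t\ge\D u+(R-rh)u .
\]
Lemma~\ref{lem:max}, applied to $\psi-u$, completes the proof.
\end{proof}

\section{Upper and lower estimates for a scalar equation}\label{sec:scalar}

Fix $c\in\R$, $\lambda\in(0,\infty]$ and $A,B>0$, and let $\sigma,p,\omega$ be as in \eqref{eq:omega}. Let $u$ solve \eqref{eq:scalar}, with $-x^{-1}\ln u_0(x)\to\lambda$ as $x\to+\infty$. We write $z=x-ct$.

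\subsection{Upper estimate}

\begin{proposition}\label{prop:upper}
Suppose that $G\le A\vee B$, and that for each $\delta>0$ there is $Z>0$ such that
\begin{equation}\label{eq:U}
G\le A+\delta\ \text{ where }z\ge Z,\qquad G\le B+\delta\ \text{ where }z\le-Z .
\end{equation}
Then for every $s>\omega$ there are $C,\kappa>0$ such that $u(x,t)\le Ce^{-\kappa(x-st)}$ on $\R\times[0,\infty)$.
\end{proposition}

\begin{proof}
For each $\nu\in(0,\lambda)$ we have $u_0\le Ce^{-\nu x}$ on $\R$. Since $u$ is bounded, it is enough to prove the estimate for $x\ge st$, and for $s$ close to $\omega$.

\textbf{Case (a): $\omega=c\vee S_A(\lambda)$.} Choose $\nu\in(0,\lambda)$ and $\delta>0$ with $H_A(\nu)+\delta\le s\nu$. Then $\psi=Ce^{-\nu(x-st)}$ satisfies $\psi_t\ge\D\psi+(A+\delta)\psi$. Take $C$ so large that $\psi(\cdot,0)\ge u_0$ and $Ce^{-\nu Z}\ge\sup u$. Where $u>\psi$, we have $z\ge x-st>Z$, and hence $u_t\le\D u+(A+\delta)u$. Lemma~\ref{lem:max} gives $u\le\psi$.

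\textbf{Case (b): $c>S_A(\lambda)$ and $\omega=S_B(p)<c$.} Let $\omega<s<c$. Choose $\mu\in(0,p)$ with $c_B(\mu)<s$, and put $\theta=\mu(c-s)$. Then $\theta<c\mu-H_B(\mu)<\sigma$. By the definition of $\sigma$, there are $\nu\in(0,\lambda)$ and $\delta>0$ such that
\[
c\mu-H(\mu)\ge\theta+B+2\delta,\qquad c\nu-H(\nu)\ge\theta+A+2\delta .
\]
By concavity, $c\beta-H(\beta)\ge\theta+(A\wedge B)+2\delta$ for every $\beta$ between $\mu$ and $\nu$.

We change the exponent from $\mu$ to $\nu$ on the less favorable side of the edge. For large $N$, let $I=[Z,Z+N]$ if $A\le B$, and $I=[-Z-N,-Z]$ otherwise. Let $\beta(z)$ be continuous, equal to $\mu$ on the left of $I$, affine on $I$, and equal to $\nu$ on the right of $I$. On these three sets $G$ is at most $B+\delta$, $(A\wedge B)+\delta$ and $A+\delta$, respectively. Hence
\begin{equation}\label{eq:beta}
c\beta(z)-H(\beta(z))\ge\theta+G(x,t)+\delta\qquad\text{everywhere}.
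\end{equation}

Let $\Phi(z)=\exp(-\int_0^z\beta)$. Uniformly for $z\in\R$ and $y\in\operatorname{supp}J$,
\[
\Phi(z-y)=\Phi(z)\,e^{\beta(z)y+O(1/N)} .
\]
So we can fix $N$ such that $\D\Phi\le(H(\beta)+\delta)\Phi$. By \eqref{eq:beta}, the function $\psi=Ce^{-\theta t}\Phi(x-ct)$ satisfies
\[
\psi_t=(c\beta-\theta)\psi\ge\D\psi+G\psi .
\]
Now $\Phi$ is a multiple of $e^{-\mu z}$ near $-\infty$ and of $e^{-\nu z}$ near $+\infty$. Thus $\psi(\cdot,0)\ge u_0$ for large $C$, and Lemma~\ref{lem:max} gives $u\le\psi$. On the line $x=st$ we have $z\le0$ and $-\mu z=\theta t$, so $\psi$ is bounded there. Since $\psi_x\le-(\mu\wedge\nu)\psi$, the estimate holds with $\kappa=\mu\wedge\nu$.
\end{proof}

\subsection{Lower estimate}
Suppose that $u>0$ on $\R\times[0,\infty)$. We measure its smallness by the continuous function
\[
W(x,t)=\ln\frac{\sup u}{m(x,t)}\ge0 .
\]
By a \emph{cone} we mean a closed convex cone $K\subset\R\times[0,\infty)$ with vertex at the origin and nonempty interior. We say that $K$ \emph{has rate $R$} if, for every $\delta>0$, there is $P_0\in K$ such that $G\ge R-\delta$ on $P_0+K$.

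\begin{lemma}\label{lem:segment}
Let $K$ have rate $R$, and let $q\in\R$ and $\delta>0$. There is $C$ such that, whenever $P$ and $P'=P+\tau(q,1)$ lie in $K$ and $\tau\ge C$,
\begin{equation}\label{eq:segment}
W(P')\le\big[\,W(P)+(L(q)-R+2\delta)\tau\,\big]_++C .
\end{equation}
\end{lemma}

\begin{proof}
Decreasing $\delta$ if necessary, assume that $\gamma=L(q)-R+2\delta\ne0$. Take $\ell$ and $\phi$ from Lemma~\ref{lem:bump}. Since $K$ has interior points, there is $P_1=(x_1,t_1)\in K$, with $t_1>0$, such that $G\ge R-\delta$ within distance $\ell$ of $P_1+K$. By convexity, $P_1+K$ contains the segment from $P+P_1$ to $P'+P_1$.

By Lemma~\ref{lem:spread}, $u\ge m(P)/C$ on the horizontal interval of radius $\ell$ about $P+P_1$. Apply Lemma~\ref{lem:bump} from this point, with $R-\delta$ in place of $R$ and $h(0)=m(P)/C$, for the time $\tau'=\tau-t_1-1$. Since $(1/h)'=\gamma/h+r$ and $m(P)\le\sup u$,
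\[
\frac1{h(\tau')}=\frac{e^{\gamma\tau'}}{h(0)}+r\,\frac{e^{\gamma\tau'}-1}{\gamma}\le C\Big(\frac{e^{\gamma\tau}}{m(P)}+1\Big).
\]
At the endpoint $P''=P+P_1+\tau'(q,1)$ we get $m(P'')\ge h(\tau')\min_{[-1,1]}\phi$. The vector $P'-P''=(q(t_1+1)-x_1,\,1)$ does not depend on $P$ or $\tau$, so Lemma~\ref{lem:spread} gives $m(P')\ge m(P'')/C$. Altogether $e^{W(P')}\le C(e^{W(P)+\gamma\tau}+1)$, which implies \eqref{eq:segment}.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $u_0\not\equiv0$ and $\inf G>0$. Suppose also that there is $s_0\in(0,\omega)$ with the following property: for each $\delta>0$ there is $Z>0$ such that, in the region $x\ge s_0t+Z$,
\begin{equation}\label{eq:L}
G\ge A-\delta\ \text{ where }z\ge Z,\qquad G\ge B-\delta\ \text{ where }z\le-Z .
\end{equation}
Then $\liminf_{t\to\infty}\inf_{0\le x\le st}u(x,t)>0$ for every $s\in(0,\omega)$.
\end{proposition}

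\begin{proof}
Replace $u$ by $u(\cdot,\cdot+1)$, which only changes $Z$ in \eqref{eq:L}. By Lemma~\ref{lem:spread}, we then have $u>0$ everywhere. If $\lambda<\infty$, we also have $W(y,0)\le\lambda y+o(y)$ as $y\to+\infty$. By \eqref{eq:L}, the cones
\[
K_A=\{t\ge0,\ x\ge(c\vee s_0)t\},\qquad K_B=\{t\ge0,\ s_0t\le x\le ct\}
\]
have rates $A$ and $B$; the second is used only when $c>s_0$. In Steps 1 and 2 we apply \eqref{eq:segment}, divide by $t$, and let $t\to\infty$ and then $\delta\to0$.

\textbf{Step 1: ahead of the edge.} Let $\xi=c\vee S_A(\lambda)$, so that $\xi\ge\omega>s_0$. We claim that
\begin{equation}\label{eq:step1}
W(\xi t,t)\le\sigma_+t+o(t).
\end{equation}
The maximum of $\xi\nu-H_A(\nu)$ over $0\le\nu\le\lambda$ equals $\sigma_+$. Let $\nu$ attain it, and put $q=H'(\nu)$. Then either $q=\xi$, or $q<\xi$ and $\nu=\lambda<\infty$. In both cases the point $P=((\xi-q)t,0)$ lies in $K_A$ and satisfies $W(P)\le\nu(\xi-q)t+o(t)$. Apply \eqref{eq:segment} in $K_A$, from $P$ to $(\xi t,t)$. This gives \eqref{eq:step1}, because
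\[
\nu(\xi-q)+L(q)-A=\xi\nu-H_A(\nu)=\sigma_+ .
\]

\textbf{Step 2: behind the edge.} We claim that
\begin{equation}\label{eq:step2}
W(\omega t,t)=o(t).
\end{equation}
If $c\le S_A(\lambda)$, this is \eqref{eq:step1}. So let $c>S_A(\lambda)$, and note that $s_0<\omega\le c$. If $\omega\le c_B^*$, then $L(\omega)\le B$ by \eqref{eq:cstar}. In this case \eqref{eq:step2} follows from \eqref{eq:segment} in $K_B$, applied from the origin to $(\omega t,t)$.

If $\omega>c_B^*$, then $S_B(p)>c_B^*$, so $p<\mu_B^*$ and $\omega=c_B(p)=c-\sigma/p$. Put $q=H'(p)$. Then $q<c_B^*<\omega<c$, and
\[
\sigma=p(c-\omega),\qquad L(q)-B=pq-H_B(p)=-p(\omega-q).
\]
The line of velocity $q$ through $(\omega t,t)$ meets the edge at time $t'=\frac{\omega-q}{c-q}\,t\in(0,t)$. Apply \eqref{eq:segment} in $K_B$, from $(ct',t')$ to $(\omega t,t)$, and use \eqref{eq:step1} at the starting point. We obtain
\[
W(\omega t,t)\le\big[\,p(c-\omega)t'-p(\omega-q)(t-t')\,\big]_++o(t).
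\]
The bracket vanishes by the choice of $t'$, and \eqref{eq:step2} follows.

\textbf{Step 3: growth in place.} The half-plane $\{t\ge0\}$ has rate $R_0=\inf G>0$. Let $0\le x\le st$, with $t$ large. Apply \eqref{eq:segment} with $q=0$ and $\delta=R_0/4$, from $(x,x/\omega)$ to $(x,t)$:
\[
W(x,t)\le\Big[\,W(x,x/\omega)-\frac{R_0}2\Big(1-\frac s\omega\Big)t\,\Big]_++C .
\]
By \eqref{eq:step2} and continuity, $W(x,x/\omega)=o(t)$ uniformly for $0\le x\le st$. Hence $W(x,t)\le C$ on this interval for all large $t$.
\end{proof}

\section{Upper bounds for the predators}\label{sec:pred}

We return to \eqref{eq:sys} and write $z=x-c_et$. The components $u$ and $v$ solve \eqref{eq:scalar} with
\[
G_1=r_1(\alpha(z)-av),\qquad G_2=r_2(bu-1),
\]
respectively. We first bound the prey on the less favorable side of the edge.

\begin{lemma}\label{lem:envelope}
For each $\delta>0$ there are $C,\kappa>0$ such that $u\le\alpha_++2\delta+Ce^{-\kappa z}$.
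\end{lemma}

\begin{proof}
Call the right-hand side $\psi$. Choose $\kappa>0$ so small that $H_1(\kappa)-c_e\kappa\le r_1\delta$. Then $\psi_t\ge\D_1\psi-r_1\delta\psi$. Choose $C$ so large that $\psi(\cdot,0)\ge u_0$ and $\psi\ge\alpha(z)+\delta$. Where $u>\psi$, we have $u_t\le\D_1u-r_1\delta u$. Lemma~\ref{lem:max} gives $u\le\psi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:pred}]
Since $u\le\alpha_-$, we have $G_2\le R_{2,-}$. Together with Lemma~\ref{lem:envelope}, this shows that $G_2$ satisfies the hypotheses of Proposition~\ref{prop:upper} with $(c,A,B)=(c_e,R_{2,+},R_{2,-})$. After the reflection $x\mapsto-x$, it satisfies them with $(c,A,B)=(-c_e,R_{2,-},R_{2,+})$. By Lemma~\ref{lem:explicit}, the corresponding speeds are $\omega_2^r$ and $\omega_2^l$.
\end{proof}

\section{The spreading speeds of the prey}\label{sec:prey}

\begin{proof}[\bf Proof of Theorem~\ref{thm:prey}]
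By Lemmas~\ref{lem:between} and \ref{lem:explicit}, (FU) implies (FU$'$). Take
\[
(c,\lambda,A,B)=(c_e,\lambda_1^r,R_{1,+},R_{1,-}),
\]
so that $\omega=\omega_1^r$. Since $G_1\le r_1\alpha(z)$, Proposition~\ref{prop:upper} shows that $u\to0$ uniformly for $x\ge(\omega_1^r+\eta)t$.

By (H2), $G_1\ge r_1(\alpha_+-a\V_-)>0$. Choose $s_0\in(\omega_2^r,\omega_1^r)$. Theorem~\ref{thm:pred} gives
\[
G_1\ge r_1\alpha(z)-Ce^{-\kappa(x-s_0t)},
\]
which implies \eqref{eq:L}. By Proposition~\ref{prop:lower}, $u$ stays bounded away from zero on $0\le x\le(\omega_1^r-\eta)t$ as $t\to\infty$.

After the reflection $x\mapsto-x$, the same argument applies with $(c,\lambda,A,B)=(-c_e,\lambda_1^l,R_{1,-},R_{1,+})$ and $s_0\in(\omega_2^l,\omega_1^l)$. It gives the two estimates for $x\le0$, with the speed $\omega_1^l$. The last assertion of the theorem is \eqref{eq:right}--\eqref{eq:left} with $\lambda_1^r=\lambda_1^l=\infty$.
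\end{proof}

\section{Persistence of the prey}\label{sec:terrace}

\begin{proof}[\bf Proof of Theorem~\ref{thm:terrace}]
Lemma~\ref{lem:envelope} and $u\le\alpha_-$ give $\limsup_{t\to\infty}\sup_{x/t\in I}u\le\alpha_I$.

For the lower bound, let $I'$ be an interval that satisfies the same hypotheses as $I$ and contains $I$ in its interior. By Theorems~\ref{thm:prey} and \ref{thm:pred}, there is $h_0>0$ such that, for each $\delta\in(0,r_1\alpha_I/2)$,
\[
u\ge h_0\quad\text{and}\quad G_1\ge r_1\alpha_I-\delta\qquad\text{when $x/t\in I'$ and $t$ is large}.
\]
Take $\ell$ from Lemma~\ref{lem:bump} with $q=0$, and fix $\tau>0$. If $x/t\in I$ and $t$ is large, these two bounds hold on the rectangle $[x-\ell,x+\ell]\times[t-\tau,t]$. The lemma then gives $u(x,t)\ge h(\tau)$, where
\[
h'=h\,(r_1\alpha_I-2\delta-r_1h),\qquad h(0)=h_0 .
\]
Since $h(\tau)\to\alpha_I-2\delta/r_1$ as $\tau\to\infty$, and $\delta$ is arbitrary, $\liminf_{t\to\infty}\inf_{x/t\in I}u\ge\alpha_I$.
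\end{proof}

\end{document}
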